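\documentclass[11pt,leqno]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\newtheorem{cor}[tw]{Corollary}

\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}
\newtheorem{rem}[tw]{Remark}
\newtheorem{example}[tw]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bz}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}
\newcommand{\cd}{\operatorname{cd}_{\bc}}
\newcommand{\supp}{\operatorname{supp}}

\numberwithin{equation}{section}

\begin{document}

\title[Sums of hermitian squares and property (T)]{Positive elements which are not sums of hermitian squares in group algebras of Kazhdan groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savchuk and Schm\"udgen asked for which discrete groups every positive element of the group algebra is a sum of hermitian squares. We answer this question for groups with Kazhdan's property (T): among them, only the finite groups qualify. More generally, we write down a positive element which is not a sum of squares for every countable group containing a subgroup which has relative property (T) and is not locally finite. We also show that the matrix version of the property forces certain relation modules to be projective, and deduce that it fails for finitely presented, algebraically fibred groups of cohomological dimension at least three. Finally, for infinite hyperbolic Kazhdan groups we prove that our elements become sums of squares after adding $\eta>0$ at a degree of exact order $\log(1/\eta)$.
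\end{abstract}

\maketitle

\section*{Introduction}

By the Fej\'er--Riesz theorem a non-negative trigonometric polynomial is the squared modulus of another one. An approximate version survives for every discrete group $\Gamma$: if $f\in\bc[\Gamma]$ is positive in all unitary representations, then $f+\eta$ is a sum of hermitian squares for each $\eta>0$, see \cite{NT}. This fact underlies the use of semidefinite programming for estimating norms in full group C$^*$-algebras \cite{FNT}. Sometimes one can even take $\eta=0$. The best known instance is Ozawa's theorem \cite{Oz} that a finitely generated group has property (T) if and only if its Laplacian $\Delta$ makes $\Delta^2-\lambda\Delta$ a sum of squares for some $\lambda>0$.

Savchuk and Schm\"udgen \cite[Problem 5]{SS} asked for which groups one can \emph{always} take $\eta=0$. We call this property (SQ). It holds for free and virtually free groups, see \cite{Mc,NT} and the account in \cite{JKLM}. By the work of Scheiderer \cite{Sch1,Sch2} it holds for $\bz^2$ and fails for $\bz^3$. The undecidability theorem of Mehta, Slofstra and Zhao \cite{MSZ} implies that it fails for products of two non-abelian free groups.

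Both of these negative results depend on large commuting subgroups. They therefore say nothing about hyperbolic groups or torsion groups, and in particular about many groups with property (T). Here the closest earlier work is that of Netzer and Thom \cite{NT} and of Ozawa \cite{Oz}, which goes in the positive direction and produces exact sums of squares in the augmentation ideal. In this paper we show that property (T) also produces positive elements with no such decomposition.

Our elements have the form $x^*ax$, where $a$ is negative in the trivial representation, but positive on the range of $x$ in every representation. We choose $x$ so that it can be cancelled from any decomposition of $x^*ax$ into squares. For torsion groups the cancellation comes from the vanishing of a first cohomology group. This is carried out in Section \ref{sec-T}, where we prove that (SQ) fails as soon as some subgroup which is not locally finite has relative property (T), see Theorem \ref{thm-relT}. Consequently a Kazhdan group has (SQ) if and only if it is finite (Corollary \ref{cor-T}).

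In Section \ref{sec-dim} we turn to matrices over $\bc[\Gamma]$. To each matrix with a spectral gap we attach a positive matrix whose decomposition into squares would split a presentation of a module (Theorem \ref{thm-proj}). This converts the vanishing of cohomology into a bound on the cohomological dimension (Theorem \ref{thm-cd}), and applies to groups such as the fundamental groups of closed hyperbolic $3$-manifolds, which do not have property (T). The last section is quantitative. For infinite hyperbolic Kazhdan groups, among others, it determines the order of the degree needed to write $x^*ax+\eta$ as a sum of squares (Theorem \ref{thm-rate}).

We do not solve the problem of \cite{SS} for arbitrary groups. The limits of our arguments are described in Subsection \ref{ssec-remarks}.

\section{Notations and preliminaries}

\subsection{Group algebras}

All groups are countable and discrete, and a representation on a Hilbert space is always unitary. For a group $\Gamma$ we write $A=\bc[\Gamma]$, with the involution determined by $\gamma^*=\gamma^{-1}$ and the augmentation $\epsilon:A\to\bc$, $\epsilon(\gamma)=1$. The full group C$^*$-algebra is denoted by $C^*(\Gamma)$. For a finite symmetric set $S\subset\Gamma$ we put
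\[
\Delta_S=|S|-\sum_{s\in S}s=\frac12\sum_{s\in S}(s-1)^*(s-1).
\]

Elements of the free left module $A^n$ are written as rows. A matrix $r\in M_{k,n}(A)$ thus defines a module map $A^k\to A^n$, $y\mapsto yr$. For a representation $\pi$ on $H$ it also defines an operator $\pi(r):H^n\to H^k$. Given a subgroup $\Lambda\subset\Gamma$, we denote by $H^\Lambda$ the space of $\Lambda$-invariant vectors and by $\delta_\Lambda\in\ell^2(\Gamma/\Lambda)$ the basis vector of the trivial coset. The annihilator of $\delta_\Lambda$ in $A$ consists of the elements whose coefficients add up to zero on each left coset of $\Lambda$. It is the left ideal generated by the elements $g-1$, with $g$ in any generating set of $\Lambda$.

\subsection{Properties (SQ) and (MSQ), and property (T)}

A hermitian matrix $f\in M_n(A)$ is \emph{positive} if $\pi(f)\geq0$ for every representation $\pi$. It is a \emph{sum of squares} if $f=\sum_i h_i^*h_i$ for finitely many rows $h_i\in A^n$, or equivalently if $f=h^*h$ for a rectangular matrix $h$ over $A$. The cone of sums of squares in $A$ is denoted by $\Sigma^2$.

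\begin{deft}
The group $\Gamma$ has property (SQ) if every positive element of $A$ is a sum of squares. It has property (MSQ) if the same holds in $M_n(A)$ for every $n\in\bn$.
\end{deft}

A pair $(\Gamma,\Lambda)$ has \emph{relative property} (T) if every representation of $\Gamma$ with almost invariant vectors has a non-zero $\Lambda$-invariant vector. The group $\Gamma$ is a \emph{Kazhdan group} if $(\Gamma,\Gamma)$ has this property; it is then finitely generated, see \cite{BHV}. We shall use the following form of the definition.

\begin{lem}\label{lem-gap}
If $(\Gamma,\Lambda)$ has relative property {\rm (T)}, then there are a finite symmetric set $S\subset\Gamma$ and $\kappa>0$ such that
\begin{equation}\label{eq-gap}
\la\pi(\Delta_S)\zeta,\zeta\ra\geq\kappa\|\zeta\|^2
\end{equation}
for every representation $\pi$ of $\Gamma$ on $H$ and every $\zeta\in H$ orthogonal to $H^\Lambda$.
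\end{lem}

\begin{proof}
By Jolissaint's theorem \cite[Theorem 1.2]{Jo} there are a finite set $S$, which we may take to be symmetric, and $\theta>0$ with the following property: every unit vector $\zeta$ with $\max_{s\in S}\|\pi(s)\zeta-\zeta\|<\theta$ lies within distance $\frac12$ of $H^\Lambda$. A unit vector orthogonal to $H^\Lambda$ has distance $1$ from it, so \eqref{eq-gap} holds with $\kappa=\theta^2/2$.
\end{proof}

For $\Lambda=\Gamma$ the lemma is just the usual spectral gap characterisation of property (T).

\subsection{Subgroups, and the passage from matrices to scalars}

As in Hilbert's classical examples, information on a sum of squares will be read off from its zeros.

\begin{lem}\label{lem-zero}
Let $f=\sum_ih_i^*h_i\in M_n(A)$, with $h_i\in A^n$.
\begin{itemize}
\item[(i)] If $\xi\in H^n$ and $\la\pi(f)\xi,\xi\ra=0$, then $\pi(h_i)\xi=0$ for all $i$.
\item[(ii)] If $c\in M_{n,1}(A)$ and $c^*fc=0$, then $h_ic=0$ for all $i$.
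\end{itemize}
\end{lem}

\begin{proof}
We have $\la\pi(f)\xi,\xi\ra=\sum_i\|\pi(h_i)\xi\|^2$, which gives (i). For (ii) apply (i) to the regular representation, viewing $c$ as a vector in $\ell^2(\Gamma)^n$.
\end{proof}

\begin{lem}\label{lem-subgroup}
Properties {\rm (SQ)} and {\rm (MSQ)} pass to subgroups.
\end{lem}

\begin{proof}
Let $\Lambda\subset\Gamma$ and let $f\in M_n(\bc[\Lambda])$ be positive. Then $f$ is positive over $A$ as well. Suppose that $f=h^*h$ over $A$, and write $h=\sum_\gamma\gamma h_\gamma$, where $\gamma$ runs over representatives of the left cosets of $\Lambda$ and the $h_\gamma$ are matrices over $\bc[\Lambda]$. Comparing the coefficients supported on $\Lambda$ gives $f=\sum_\gamma h_\gamma^*h_\gamma$.
\end{proof}

\begin{lem}\label{lem-scalar}
If $\Gamma$ contains a non-abelian free group, then {\rm (SQ)} implies {\rm (MSQ)}.
\end{lem}

\begin{proof}
Let $f\in M_n(A)$ be positive. Choose a free subgroup $F\subset\Gamma$ with basis $g_1,\ldots,g_n$, and let $y$ be the column with entries $g_j-1$. These entries form a basis of the augmentation ideal of $\bc[F]$ as a left module \cite{Br}, and $A$ is free over $\bc[F]$. Hence a row $k\in A^n$ with $ky=0$ must vanish.

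The element $y^*fy$ is positive, so $y^*fy=\sum_ih_i^*h_i$ with $h_i\in A$. Since $y$ annihilates $\delta_F$, so does each $h_i$, by Lemma \ref{lem-zero}. Thus $h_i=k_iy$ for some $k_i\in A^n$. The hermitian matrix $z=f-\sum_ik_i^*k_i$ satisfies $(y^*z)y=0$. Therefore $y^*z=0$, then $zy=0$, and finally $z=0$.
\end{proof}

\section{Groups with relative property (T)}\label{sec-T}

\subsection{Cancelling a factor}

No form of property (T) is assumed in this subsection.

\begin{deft}
Let $L\subset\Gamma$ be a finite subgroup and let $g\in\Gamma$. We call the pair $(L,g)$ \emph{admissible} if the group $\la L,g\ra$ is infinite, and either $L$ is trivial or $\la L,g\ra$ is a torsion group. We then put
\begin{equation}\label{eq-x}
p=\frac1{|L|}\sum_{l\in L}l,\qquad x=p(g-1).
\end{equation}
\end{deft}

\begin{lem}\label{lem-exists}
A group which is not locally finite contains an admissible pair.
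\end{lem}

\begin{proof}
If there is an element $g$ of infinite order, take $L$ trivial. Otherwise choose elements $s_1,\ldots,s_k$ generating an infinite subgroup, with $k$ as small as possible, and take $L=\la s_1,\ldots,s_{k-1}\ra$ and $g=s_k$.
\end{proof}

\begin{lem}\label{lem-x}
Let $(L,g)$ be an admissible pair and let $p$, $x$ be as in \eqref{eq-x}.
\begin{itemize}
\item[(i)] We have $p(\gamma-1)\in xA$ for all $\gamma\in\la L,g\ra$.
\item[(ii)] If $z\in A$ is hermitian and $x^*zx=0$, then $\epsilon(z)=0$.
\end{itemize}
\end{lem}

\begin{proof}
The identities
\begin{equation}\label{eq-cocycle}
p(\gamma\gamma'-1)=p(\gamma-1)\gamma'+p(\gamma'-1),\qquad p(\gamma^{-1}-1)=-p(\gamma-1)\gamma^{-1}
\end{equation}
show that the elements $\gamma$ with $p(\gamma-1)\in xA$ form a subgroup. It contains $L$ and $g$, which proves (i).

Suppose that $w\in A$ and $wx=0$. By (i), the finitely supported function $wp$ is invariant under right translations by the infinite group $\la L,g\ra$, so $wp=0$. Taking $w=x^*z$ we get $x^*zp=0$, that is $pzx=0$. Taking $w=pz$ we then get $pzp=0$. As $\epsilon(p)=1$, this proves (ii).
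\end{proof}

For torsion groups we need the following consequence of Stallings' theorem.

\begin{lem}\label{lem-stallings}
Let $\Lambda\subset\Gamma$ be a finitely generated infinite torsion group, and let $b:\Lambda\to A$ satisfy $b(\gamma\gamma')=b(\gamma)\gamma'+b(\gamma')$ for all $\gamma,\gamma'\in\Lambda$. Then there is $y\in A$ such that $b(\gamma)=y(\gamma-1)$ for all $\gamma\in\Lambda$.
\end{lem}

\begin{proof}
A finitely generated group with more than one end splits non-trivially over a finite subgroup \cite{St}, and hence contains an element of infinite order. So $\Lambda$ has one end, and therefore $H^1(\Lambda,\bc[\Lambda])=0$, see \cite[Chapter IV]{DD}. As a right $\bc[\Lambda]$-module, $A$ is a direct sum of copies of $\bc[\Lambda]$. Since $\Lambda$ is finitely generated, the cocycle $b$ takes values in finitely many of these copies, and each of its components is a coboundary.
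\end{proof}

\begin{prop}\label{prop-cancel}
Let $(L,g)$ be an admissible pair, let $x$ be as in \eqref{eq-x} and let $a\in A$ be hermitian. If $x^*ax\in\Sigma^2$, then $\epsilon(a)\geq0$.
\end{prop}

\begin{proof}
Write $x^*ax=\sum_ih_i^*h_i$ and put $\Lambda=\la L,g\ra$. We first show that each $h=h_i$ belongs to $Ax$.

\medskip
\textbf{The case of trivial $L$}: here $x=g-1$ annihilates $\delta_\Lambda$. By Lemma \ref{lem-zero}\,(i) so does $h$, and thus $h\in A(g-1)=Ax$.

\medskip
\textbf{The torsion case}: if $c\in A$ and $xc=0$, then $hc=0$ by Lemma \ref{lem-zero}\,(ii). The formula $\Theta(xc)=hc$ therefore defines a map of right $A$-modules $\Theta:xA\to A$. By Lemma \ref{lem-x}\,(i) we may put
\[
b(\gamma)=\Theta\big(p(\gamma-1)\big),\qquad\gamma\in\Lambda,
\]
and \eqref{eq-cocycle} shows that $b$ is a cocycle. Lemma \ref{lem-stallings} gives $y\in A$ with $b(\gamma)=y(\gamma-1)$. Since $b$ vanishes on $L$, we have $y=yp$. Hence
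\[
h=\Theta(x)=b(g)=yp(g-1)=yx.
\]

\medskip
In both cases we can write $h_i=y_ix$. The hermitian element $z=a-\sum_iy_i^*y_i$ satisfies $x^*zx=0$, so Lemma \ref{lem-x}\,(ii) yields $\epsilon(a)=\sum_i|\epsilon(y_i)|^2\geq0$.
\end{proof}

\subsection{Failure of (SQ)}

We can now prove the main result of the paper.

\begin{tw}\label{thm-relT}
Let $\Lambda\subset\Gamma$ be a subgroup which is not locally finite, and suppose that $(\Gamma,\Lambda)$ has relative property {\rm (T)}. Then $\Gamma$ does not have property {\rm (SQ)}. More precisely, let $S$ and $\kappa$ be as in Lemma \ref{lem-gap}, let $(L,g)$ be an admissible pair in $\Lambda$, and let $x$ be given by \eqref{eq-x}. Then
\[
f=x^*(\Delta_S-\kappa)x
\]
is positive and is not a sum of squares.
\end{tw}

\begin{proof}
An admissible pair in $\Lambda$ exists by Lemma \ref{lem-exists}. Let $\pi$ be a representation of $\Gamma$ on $H$. The element $x^*=(g^{-1}-1)p$ annihilates $H^\Lambda$, so for every $\xi\in H$ the vector $\zeta=\pi(x)\xi$ is orthogonal to $H^\Lambda$. By \eqref{eq-gap},
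\[
\la\pi(f)\xi,\xi\ra=\la\pi(\Delta_S)\zeta,\zeta\ra-\kappa\|\zeta\|^2\geq0.
\]
Thus $f$ is positive. On the other hand $\epsilon(\Delta_S-\kappa)=-\kappa<0$, so $f\notin\Sigma^2$ by Proposition \ref{prop-cancel}.
\end{proof}

Choosing $\kappa$ rational and clearing denominators gives an example with integer coefficients.

\begin{cor}\label{cor-T}
A Kazhdan group has property {\rm (SQ)} if and only if it is finite. No group with property {\rm (SQ)} contains an infinite Kazhdan subgroup.
\end{cor}

\begin{proof}
The group algebra of a finite group is a C$^*$-algebra, so its positive elements are squares. An infinite Kazhdan group is finitely generated, hence not locally finite, and Theorem \ref{thm-relT} applies with $\Lambda=\Gamma$. The last statement follows from Lemma \ref{lem-subgroup}.
\end{proof}

\begin{example}
Corollary \ref{cor-T} covers the cocompact lattices in $Sp(n,1)$ for $n\geq2$ (see \cite{BHV}) and the random hyperbolic Kazhdan groups of \.Zuk \cite{Zu}. It also covers infinite Kazhdan torsion groups, which can even be residually finite \cite{Er}. None of these groups contains $\bz^2$.
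\end{example}

\section{Groups of cohomological dimension at least three}\label{sec-dim}

We write $\cd\Gamma$ for the cohomological dimension of $\Gamma$ over $\bc$, that is, the projective dimension of the trivial $A$-module. Our reference for homological notions is \cite{Br}.

\subsection{Spectral gaps and projective modules}

\begin{deft}
A matrix $r\in M_{k,n}(A)$ has a \emph{spectral gap} $c>0$ if the spectrum of $r^*r$ in $M_n(C^*(\Gamma))$ is contained in $\{0\}\cup[c,\infty)$. A submodule $K\subset A^n$ is \emph{unitarily closed} if there are a representation $\pi$ on $H$ and $\xi\in H^n$ such that $K=\{y\in A^n:\pi(y)\xi=0\}$.
\end{deft}

The kernel of any module map $A^n\to A^m$ is unitarily closed. To see this, take $H=\ell^2(\Gamma)^m$ and let the components of $\xi$ be the rows of the matrix of the map.

\begin{tw}\label{thm-proj}
Let $r\in M_{k,n}(A)$ have a spectral gap $c$, and suppose that $K=A^kr$ is unitarily closed. Then the matrix
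\[
f=\begin{pmatrix}c^{-1}r^*r&r^*\\ r&rr^*\end{pmatrix}\in M_{n+k}(A)
\]
is positive. If it is a sum of squares, then $K$ is a projective $A$-module.
\end{tw}

\begin{proof}
Fix a representation $\pi$ on $H$, and let $P$ be the projection of $H^n$ onto the orthogonal complement of $\ker\pi(r)$. For $\xi\in H^n$ and $\zeta\in H^k$ we have
\[
\|P\xi\|^2\leq c^{-1}\|\pi(r)\xi\|^2,\qquad\la\pi(r)\xi,\zeta\ra=\la P\xi,\pi(r)^*\zeta\ra.
\]
The quadratic form of $\pi(f)$ at $(\xi,\zeta)$ is therefore at least $\|P\xi+\pi(r)^*\zeta\|^2$, and $f$ is positive.

Suppose now that $f=h^*h$, and split $h$ into blocks $h_1$ and $h_2$ with $n$ and $k$ columns respectively. Then
\[
h_1^*h_1=c^{-1}r^*r,\qquad h_2^*h_2=rr^*,\qquad h_2^*h_1=r.
\]
Let $\xi$ be a vector whose annihilator is $K$. It is annihilated by $r$, hence by $h_1$, by the first equality and Lemma \ref{lem-zero}\,(i). So the rows of $h_1$ lie in $K$, and $h_1=tr$ for some matrix $t$ over $A$. Next, if $y\in A^k$ and $yr=0$, then the second equality and Lemma \ref{lem-zero}\,(ii) give $h_2y^*=0$.

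The matrix $e=h_2^*t\in M_k(A)$ thus satisfies $er=r$, and $ye=0$ whenever $yr=0$. It follows that $yr\mapsto ye$ is a well-defined module map $K\to A^k$, and that it is a section of the surjection $A^k\to K$, $y\mapsto yr$. Hence $K$ is projective.
\end{proof}

Spectral gaps arise from the vanishing of cohomology. The first step of the next proof is an argument of Bader and Nowak \cite{BN}, used here with coefficients twisted by a module which need not be unitary.

\begin{tw}\label{thm-cd}
Let $j\geq1$ and let $\Gamma$ be of type $FP_{j+1}$ over $\bc$. Suppose that there is a non-zero finite-dimensional $A$-module $V$ such that $H^j(\Gamma,V\ot H)=0$ for every representation of $\Gamma$ on a Hilbert space $H$. If $\Gamma$ has property {\rm (MSQ)}, then $\cd\Gamma\leq\max(2,j)$.
\end{tw}

\begin{proof}
Take a free resolution of the trivial module which is finitely generated in degrees up to $j+1$, and tensor it over $\bc$ with the dual module $V^*$. This gives a free resolution $(P_i)_{i\geq0}$ of $V^*$ with the same finiteness property, and the complex $\operatorname{Hom}_A(P_\bullet,H)$ computes $H^*(\Gamma,V\ot H)$. Let $r$ and $d$ be the matrices of the maps $P_{j+1}\to P_j$ and $P_j\to P_{j-1}$, and let $n$ be the rank of $P_j$. Then $rd=0$, and by assumption $\ker\pi(r)$ equals the range of $\pi(d)$ for every representation $\pi$.

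We claim that $D=dd^*+r^*r$ is invertible in $M_n(C^*(\Gamma))$. Otherwise some state vanishes on $D$, and the GNS construction gives a representation $\pi$ on $H$ and a non-zero vector $\xi\in H^n$ with $\pi(r)\xi=0$ and $\pi(d)^*\xi=0$. Such a vector lies both in the range of $\pi(d)$ and in its orthogonal complement, which is impossible. So $D\geq c$ for some $c>0$. The two summands of $D$ have product zero, so the non-zero spectrum of each of them lies in $[c,\infty)$. Thus both $r$ and $d$ have a spectral gap.

If $j=1$, the image of $P_2\to P_1$ is the kernel of $P_1\to P_0$ and is therefore unitarily closed. By Theorem \ref{thm-proj} applied to $r$ it is projective, so $V^*$ has a projective resolution of length $2$. If $j\geq2$, the image of $P_j\to P_{j-1}$ is the kernel of $P_{j-1}\to P_{j-2}$. Applying Theorem \ref{thm-proj} to $d$, we find that $V^*$ has a projective resolution of length $j$.

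Tensoring with $V$ gives a projective resolution of $V^*\ot V$ of the same length. The trivial module is a direct summand of $V^*\ot V$, and the bound follows.
\end{proof}

\subsection{Fibred groups}

A group is \emph{algebraically fibred} if it admits a homomorphism onto $\bz$ with finitely generated kernel. The following lemma is a variant of the familiar vanishing of Novikov homology for such groups (see \cite{Ki}).

\begin{lem}\label{lem-fibred}
If $\Gamma$ is algebraically fibred, then there is a one-dimensional $A$-module $V$ such that $H^1(\Gamma,V\ot H)=0$ for every representation of $\Gamma$ on a Hilbert space $H$.
\end{lem}

\begin{proof}
Write $\Gamma=N\rtimes\la t\ra$, where $N$ is generated by a finite symmetric set $X$. Choose $\ell\geq1$ such that each $tst^{-1}$, $s\in X$, is a product of at most $\ell$ elements of $X$. Fix a real number $z>\ell$, and let $V$ be the module on which $N$ acts trivially and $t$ acts as $z$.

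Let $\pi$ be a representation on $H$ and let $b:\Gamma\to V\ot H$ be a $1$-cocycle. The operator $z\pi(t)-1$ is invertible, so after subtracting a coboundary we may assume that $b(t)=0$. Then $b(tst^{-1})=z\pi(t)b(s)$ for $s\in X$. Put $m=\max_{s\in X}\|b(s)\|$. As $N$ acts isometrically, we have $\|b(tst^{-1})\|\leq\ell m$ for all $s\in X$. Hence $zm\leq\ell m$, so $m=0$ and $b=0$.
\end{proof}

\begin{cor}\label{cor-fibred}
Suppose that $\Gamma$ contains a finitely presented, algebraically fibred group $\Lambda$ with $\cd\Lambda\geq3$. Then $\Gamma$ does not have property {\rm (MSQ)}. If in addition $\Gamma$ contains a non-abelian free group, then it does not have property {\rm (SQ)}.
\end{cor}

\begin{proof}
Finitely presented groups are of type $FP_2$. Theorem \ref{thm-cd} with $j=1$ and Lemma \ref{lem-fibred} show that $\Lambda$ does not have (MSQ). It remains to apply Lemmas \ref{lem-subgroup} and \ref{lem-scalar}.
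\end{proof}

\begin{example}
By Agol's theorem \cite{Ag}, every closed hyperbolic $3$-manifold has a finite cover which fibres over the circle. Its fundamental group has cohomological dimension $3$ and contains a non-abelian free group, so it does not have (SQ).

More generally, Kielak \cite{Ki} proved that an infinite, finitely generated, virtually RFRS (residually finite rationally solvable) group with vanishing first $\ell^2$-Betti number has an algebraically fibred subgroup of finite index. Since $\cd$ does not change on passing to a subgroup of finite index, a finitely presented group of this kind can have (MSQ) only if $\cd\Gamma\leq2$.
\end{example}

\subsection{Further remarks}\label{ssec-remarks}

Theorem \ref{thm-proj} gives a second proof that an infinite Kazhdan group does not have (MSQ). Let $r$ be the column with entries $s-1$, for $s$ in a finite generating set. Property (T) says that $r$ has a spectral gap, and the module $K$ is the augmentation ideal, which is unitarily closed. If $K$ is projective, then $\cd\Gamma\leq1$, and by Dunwoody's theorem \cite{DD} the group acts on a tree with finite stabilisers. A Kazhdan group fixes a point in any such action \cite{BHV}, so $\Gamma$ is finite. The construction of Section \ref{sec-T} is still needed for the scalar statement, as Lemma \ref{lem-scalar} does not apply to torsion groups.

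Our arguments have two evident limits. Theorem \ref{thm-relT} says nothing when the only subgroups with relative property (T) are locally finite. This is the case for all groups with the Haagerup property, such as surface groups. Theorem \ref{thm-cd} needs a vanishing assumption, and we have not shown that (SQ) or (MSQ) implies $\cd\Gamma\leq2$ in general.

\section{Degrees of approximate decompositions}

Throughout this section $\Gamma$ is a Kazhdan group with a finite symmetric generating set $S$, word length $|\cdot|$ and balls $B_R$. We write $\Delta=\Delta_S$ and $\nu=2|S|$, and denote by $\Sigma^2_R$ the cone of sums of squares of elements supported in $B_R$. Note that
\begin{equation}\label{eq-conj}
a\in\Sigma^2_R,\quad\supp y\subset B_m\quad\Longrightarrow\quad y^*ay\in\Sigma^2_{R+m}.
\end{equation}
By Ozawa's theorem \cite{Oz} we can fix $\lambda>0$ with $\Delta^2-\lambda\Delta\in\Sigma^2$. Decreasing $\lambda$ if necessary, we assume that $\lambda<\nu$.

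We also fix $\kappa\in(0,\lambda]$ and an \emph{undistorted} element $u\in\Gamma$. This means that $|u^k|\geq\alpha|k|$ for some $\alpha>0$ and all $k\in\bz$. Every infinite hyperbolic group contains such an element. We put
\[
x=u-1,\qquad f=x^*(\Delta-\kappa)x.
\]
The spectrum of $\Delta$ avoids $(0,\lambda)$, so \eqref{eq-gap} holds with $\Lambda=\Gamma$. By Theorem \ref{thm-relT}, $f$ is positive and is not a sum of squares. For $\eta>0$ let $R(\eta)$ be the least integer $R\geq1$ with $f+\eta\in\Sigma^2_R$. We begin with two lemmas, one for each of the bounds on $R(\eta)$.

\begin{lem}\label{lem-poly}
There is a constant $R_0$ such that $\Delta\,\varphi(\Delta)\in\Sigma^2_{m+R_0}$ for every $m\geq1$ and every real polynomial $\varphi$ of degree at most $m$ which is non-negative on $[\lambda,\nu]$.
\end{lem}

\begin{proof}
The elements $\Delta$, $\Delta(\Delta-\lambda)$ and $\nu-\Delta=\frac12\sum_{s\in S}(1+s)^*(1+s)$ belong to $\Sigma^2$. By \eqref{eq-conj} and the polynomial identities
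\begin{align*}
\nu\,t(\nu-t)&=t^2\cdot(\nu-t)+(\nu-t)^2\cdot t,\\
(\nu-\lambda)\,t(t-\lambda)(\nu-t)&=(\nu-t)^2\cdot t(t-\lambda)+(t-\lambda)^2\cdot t(\nu-t),
\end{align*}
so does $\Delta(\Delta-\lambda)(\nu-\Delta)$. Choose $R_0$ such that this element and $\Delta$ lie in $\Sigma^2_{R_0}$.

The theorem of Luk\'acs \cite[Theorem 1.21.1]{Sz} implies that $\varphi=\varphi_0+(t-\lambda)(\nu-t)\varphi_1$, where $\varphi_0$ and $\varphi_1$ are sums of squares of real polynomials of degree at most $m$. Multiply this equality by $t$, substitute $\Delta$, and use \eqref{eq-conj} once more.
\end{proof}

\begin{lem}\label{lem-division}
Put $\beta=1+2|u|/\alpha$. If $y\in A$ and $\supp(yx)\subset B_R$, then $\supp y\subset B_{\beta R}$ and $\|y\|_1\leq\beta R\,\|yx\|_1$.
\end{lem}

\begin{proof}
Right multiplication by $x$ preserves the left cosets of $\la u\ra$ and is injective on $A$. We may therefore assume that $y\neq0$ is supported on one coset. Pick $\gamma\in\supp(yx)$. The coefficients of $yx$ add up to zero, so $yx=\sum_ka_k\gamma(u^k-1)$, where $a_k$ is the coefficient of $\gamma u^k$ in $yx$.

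If $a_k\neq0$, then $|u^k|\leq2R$, and so $|k|\leq2R/\alpha$. Moreover $u^k-1=v_kx$, where $v_k$ is, up to sign, a sum of $|k|$ powers $u^i$ with $|i|\leq|k|$. Hence $y=\sum_ka_k\gamma v_k$, and both estimates follow.
\end{proof}

\begin{tw}\label{thm-rate}
There are constants $c_1,c_2>0$ such that for all sufficiently small $\eta>0$
\[
c_1\log(1/\eta)\leq R(\eta)\leq c_2\log(1/\eta).
\]
\end{tw}

\begin{proof}
\textbf{The upper bound}: write $u=s_1\cdots s_\ell$ with $s_i\in S$. Then $x=\sum_ia_i$, where $a_i=s_1\cdots s_{i-1}(s_i-1)$. We have $2\Delta-a_i^*a_i\in\Sigma^2$ and
\[
\ell\sum_ia_i^*a_i-x^*x=\sum_{i<j}(a_i-a_j)^*(a_i-a_j).
\]
Since $xx^*=x^*x$, it follows that
\begin{equation}\label{eq-xx}
C\Delta-xx^*\in\Sigma^2,\qquad\text{where }C=2\ell^2.
\end{equation}

For $m\in\bn$ put $q(t)=(1-t/\nu)^m$ and $w=q(\Delta)x$. Below, $O(m)$ stands for a quantity bounded by a constant multiple of $m$. Consider the identity
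\[
t-\kappa+2\kappa q^2=(t-\kappa)(1-q^2)^2+t\,q^2(2-q^2)+\kappa q^4.
\]
The polynomial $1-q^2$ is divisible by $t$, and $\kappa\leq\lambda$. So each of the first two terms on the right is $t$ times a polynomial which is non-negative on $[\lambda,\nu]$, while the third term is a square. Lemma \ref{lem-poly} and \eqref{eq-conj} give
\begin{equation}\label{eq-up}
f+2\kappa\,w^*w\in\Sigma^2_{O(m)}.
\end{equation}

Next put $\delta=C\nu(1-\lambda/\nu)^{2m}$. Then
\[
\delta-Ctq^2=\delta(1-t/\nu)^2+t\Big(\frac{2\delta}{\nu}-\frac{\delta t}{\nu^2}-Cq^2\Big),
\]
and the last bracket is non-negative on $[\lambda,\nu]$. By Lemma \ref{lem-poly}, \eqref{eq-conj} and \eqref{eq-xx},
\[
\delta-ww^*=\big(\delta-C\Delta q(\Delta)^2\big)+q(\Delta)(C\Delta-xx^*)q(\Delta)\in\Sigma^2_{O(m)}.
\]
The identity $\delta(\delta-w^*w)=(\delta-w^*w)^2+w^*(\delta-ww^*)w$ now shows that $\delta-w^*w\in\Sigma^2_{O(m)}$. Together with \eqref{eq-up} this gives $f+2\kappa\delta\in\Sigma^2_{O(m)}$. As $\delta$ decays exponentially in $m$, the upper bound follows.

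\medskip
\textbf{The lower bound}: let $\eta\leq1$ and $R\geq1$, and suppose that $f+\eta=\sum_ih_i^*h_i$ with $\supp h_i\subset B_R$. The constants $C_1,C_2,C_3$ below do not depend on $\eta$ or $R$.

For each $i$ choose $\rho_i\in A$ which is supported in $B_R$, has at most one non-zero coefficient in each left coset of $\la u\ra$, and has the same sum as $h_i$ over each such coset. Then $h_i-\rho_i=y_ix$ for some $y_i\in A$. Evaluating $f+\eta$ at the vector $\delta_{\la u\ra}$, and at the unit of the group in the regular representation, we get
\[
\sum_i\|\rho_i\|_2^2=\eta,\qquad\sum_i\|h_i\|_2^2\leq C_1.
\]

The hermitian element $z=\Delta-\kappa-\sum_iy_i^*y_i$ satisfies $\epsilon(z)\leq-\kappa$ and
\[
x^*zx=-\eta+\sum_i\big(h_i^*\rho_i+\rho_i^*h_i-\rho_i^*\rho_i\big).
\]
The right-hand side is supported in $B_{2R}$. Using $\|a\|_1\leq|B_R|^{1/2}\|a\|_2$ for $a$ supported in $B_R$, and the Cauchy--Schwarz inequality, we see that its $\ell^1$-norm is at most $C_2|B_R|\sqrt\eta$. Apply Lemma \ref{lem-division} first to $y=x^*z$, and then, noting that $zx=(x^*z)^*$, to $y=z$. This yields
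\[
\kappa\leq|\epsilon(z)|\leq\|z\|_1\leq C_3R^2|B_R|\sqrt\eta.
\]
Since $|B_R|\leq(|S|+1)^R$, the lower bound follows.
\end{proof}

In other words, the largest lower bound for $f$ which can be certified by sums of squares supported in $B_R$ converges to the true value $0$ at an exponential rate, but no faster, and never reaches it.

\end{document}
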